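\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\hH}{\widehat{H}}

\title[Perfectly packing degenerate graphs: a short proof]{A short proof of the perfect packing theorem for degenerate graphs with many leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Allen, B\"ottcher, Clemens and Taraz showed that graphs of bounded degeneracy and maximum degree $o(n/\log n)$ pack perfectly into any dense quasirandom $n$-vertex graph with the right number of edges, as long as linearly many of them have linearly many leaves and are linearly far from spanning. We give a short, self-contained proof. It rests on a random embedding of one spanning graph under which any three vertices are placed almost uniformly. It needs no earlier packing theorem, no reservoir of edges and no regular pairs.
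\end{abstract}

\maketitle

\section{Introduction}

Graphs $G_1,\dots,G_m$ \emph{pack} into a graph $H$ if $H$ contains copies of them no two of which share an edge. The packing is \emph{perfect} if these copies cover $E(H)$.

For guest graphs of fixed size, perfect packings belong to design theory, from Kirkman's triple systems~\cite{Kirkman} to the existence theorems of Wilson~\cite{Wilson} and Keevash~\cite{Keevash}. Work on large guest graphs has been driven by two conjectures on trees. Ringel~\cite{Ringel} asked for a decomposition of $K_{2n-1}$ into copies of an arbitrary tree of order $n$, and Gy\'arf\'as~\cite{GyaLeh} for a decomposition of $K_n$ into arbitrary trees of orders $2,\dots,n$.

B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT} obtained approximate versions of both for trees of bounded degree. After extensions in~\cite{MRS,FLM}, Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} found approximate decompositions into arbitrary graphs of bounded degree; Ehard and Joos~\cite{EhaJoo} later gave a short proof. Joos, Kim, K\"uhn and Osthus~\cite{JKKO} settled both conjectures for large $n$ and bounded degree. Growing degrees were treated approximately by Ferber and Samotij~\cite{FerSam} for trees, and by Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} for degenerate graphs of maximum degree up to $cn/\log n$.

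Building on the analysis in~\cite{ABHP}, Allen, B\"ottcher, Clemens and Taraz~\cite{ABCT} showed that the latter packings can be made perfect when many leaves are available. Their theorem is one of the two ingredients in the proof of the Gy\'arf\'as conjecture for large $n$ and maximum degree $cn/\log n$ in~\cite{ABCHPT}. Ringel's conjecture has since been proved for large $n$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KeeSta}, but these results concern copies of a single tree. The only proof of the theorem of~\cite{ABCT} that we know is the original one, which occupies the two long papers~\cite{ABHP,ABCT}. Here we prove it from first principles.

\subsection{Main result}

We call a graph \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours. An $n$-vertex graph $H$ has \emph{density} $p=e(H)/\binom n2$. It is \emph{$(\alpha,L)$-quasirandom} if each set $S$ of at most $L$ vertices has $(1\pm\alpha)p^{|S|}n$ common neighbours.

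\begin{theorem}[main result]\label{thm:main}
For all $D\ge1$ and $\mu,\hat p_0>0$ there are $\xi,c>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let $\hH$ be a $(\xi,4D)$-quasirandom graph on $n$ vertices with density at least $\hat p_0$. Let $G_1,\dots,G_m$ be $D$-degenerate graphs with at most $n$ vertices each, maximum degree at most $cn/\log n$, and at most $e(\hH)$ edges in total. If $\lfloor\mu n\rfloor$ of these graphs each have at most $n-\lfloor\mu n\rfloor$ vertices and at least $\lfloor\mu n\rfloor$ leaves, then $G_1,\dots,G_m$ pack into $\hH$.
\end{theorem}

This contains the main result of~\cite{ABCT}, where $\hH$ is assumed to be $(\xi,4D+7)$-quasirandom.

\subsection{Proof outline}

We keep the three phases of~\cite{ABCT}. First we pack everything except some leaves. Then we orient the unused edges so that each vertex has one outgoing edge for every leaf still to be attached to it. Finally we attach these leaves by random perfect matchings. From~\cite{ABHP} we take the idea of embedding each graph by a random greedy algorithm followed by a matching, and of controlling that algorithm through the `diet' and `cover' conditions. Almost all the work in those papers concerns the first phase, and three changes remove most of it.

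\emph{No reservoir.} In~\cite{ABHP} each embedding is finished arbitrarily, inside a reserved graph which has to be followed throughout. We finish it in the same host graph, by a uniformly random perfect matching. For this we show that edge probabilities in such a matching are uniform up to an error \emph{linear} in the irregularity of the graph. This lemma also attaches the leaves. It is a variant of a lemma of Joos~\cite[Theorem~4.3]{KKOT}, whose error is a small power of the regularity parameter. Like Granet and Joos~\cite{GraJoo}, we argue by switching along alternating cycles.

\emph{One formula for the embedding.} A single change of measure gives the probability that up to three guest vertices have prescribed images. This extends the estimate for one edge in~\cite[Lemma~29]{ABHP}, and replaces the separate calculations for the various events needed later. The plan of deriving a packing from an almost uniform random embedding goes back to the uniform blow-up lemma of~\cite{KKOT}.

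\emph{One-sided concentration.} The hardest step in~\cite{ABCT} bounds the number of missing leaves of one guest graph that hang from the neighbourhood of one host vertex. This number can drop by a huge amount at once, which leads there to a long truncation argument. But only an upper bound is needed, and for that a second moment estimate is enough. The martingale which gives this bound also shows that the host stays quasirandom.

\subsection{Organisation}

Section~\ref{sec:prelim} contains two standard tools. Section~\ref{sec:alg} describes the algorithm and Section~\ref{sec:const} fixes the constants. The four main lemmas are stated in Section~\ref{sec:lemmas}, combined in Section~\ref{sec:main}, and proved in Sections~\ref{sec:orient}--\ref{sec:appl}. We close with a remark in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $N_H(S)$ for the \emph{common} neighbourhood of a set $S$, with $N_H(\emptyset)=V(H)$, and $N^+(v)$ for the out-neighbourhood of $v$ in an oriented graph. For a function $f$ on vertices, $f(A)$ means $\sum_{v\in A}f(v)$. An \emph{embedding} is an injective homomorphism. Logarithms are natural. In a random process, $\Exp_i$ denotes expectation conditional on everything before step $i$.

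\subsection{Probabilistic tools}

We use one inequality, a form of Freedman's~\cite{Freedman}. Note that it requires no lower bound on the $Y_i$.

\begin{lemma}\label{lem:freedman}
Let $Y_i$ be determined by the first $i$ steps of a finite random process. Suppose that always $Y_i\le R$ for all $i$ and $\sum_i\Exp_iY_i^2\le\sigma^2$. If $R,\lambda>0$ and $\lambda R\le2\sigma^2$, then
\[\Prob\Big[\sum_i(Y_i-\Exp_iY_i)\ge\lambda\Big]\le e^{-\lambda^2/(4\sigma^2)}\,.\]
\end{lemma}
\begin{proof}
Let $\theta=\lambda/(2\sigma^2)\le1/R$. As $e^y\le1+y+y^2$ for all $y\le1$, we have $\Exp_ie^{\theta Y_i}\le\exp(\theta\Exp_iY_i+\theta^2\Exp_iY_i^2)$. So $\exp\sum_i(\theta Y_i-\theta\Exp_iY_i-\theta^2\Exp_iY_i^2)$ has mean at most $1$. On the event in question it is at least $e^{\theta\lambda-\theta^2\sigma^2}=e^{\lambda^2/(4\sigma^2)}$, and Markov's inequality applies.
\end{proof}

\subsection{Degenerate graphs}

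The following facts also appear in~\cite{ABHP}.

\begin{lemma}\label{lem:degen}
Let $G$ be a $D$-degenerate graph on $n$ vertices with maximum degree at most $\Delta$. Then $e(G)\le Dn$ and $\sum_x\deg(x)^2\le2Dn\Delta$. Moreover, $G$ has an independent set of at least $(2D+1)^{-3}n$ vertices which share one degree $d\le2D$.
\end{lemma}
\begin{proof}
The two inequalities are immediate. At most $2Dn/(2D+1)$ vertices have degree above $2D$, so some degree $d\le2D$ occurs at least $(2D+1)^{-2}n$ times. Choose an independent set greedily among the vertices of this degree.
\end{proof}

\section{The packing algorithm}\label{sec:alg}

Fix $\hH$ and $G_1,\dots,G_m$ as in Theorem~\ref{thm:main}, and let $V=V(\hH)$. Decreasing $\mu$ weakens the hypothesis, so we may assume that $\mu\le(2D+1)^{-3}$ and $\mu\le\hat p_0/(8D)$. With the constants $\nu$ and $c$ of Section~\ref{sec:const}, put
\[k=\lfloor\mu n\rfloor,\qquad T=n-k,\qquad \ell=\lfloor\nu n\rfloor,\qquad \Delta=\frac{cn}{\log n}\,.\]
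Number the graphs so that $G_1,\dots,G_k$ have at most $T$ vertices and at least $k$ leaves, and call these graphs \emph{special}. By adding single edges to the family we may assume $\sum_se(G_s)=e(\hH)$. While two non-special graphs have at most $n/4$ edges each, delete their isolated vertices and replace them by their disjoint union. At most $2n$ non-special graphs remain, so we may assume $m\le3n$.

\begin{definition}[prepared graph]
A $D$-degenerate graph on $[n]$ with maximum degree at most $\Delta$ is \emph{prepared} if each vertex $x\le T$ has at most $D$ neighbours in $[x-1]$, and the vertices $T+1,\dots,n$ are independent and share one degree $d\le2D$.
\end{definition}

We turn each $G_s$ into a prepared graph $G_s'$. If $s>k$, we pad $G_s$ with isolated vertices up to order $n$ and apply Lemma~\ref{lem:degen}. If $s\le k$, we first \emph{omit} $\ell\le k/2$ pairwise non-adjacent leaves, then pad, and let $T+1,\dots,n$ be padding vertices. The algorithm is now as follows.

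\smallskip
\noindent\textbf{Phase 1.} Let $H_0=\hH$. For $s=1,\dots,m$, embed $G_s'$ into $H_{s-1}$ by the random map $\phi_s$ of Lemma~\ref{lem:embed} below, and delete the edges used to obtain $H_s$.

\smallskip
Let $p_s$ be the density of $H_s$, which is not random. The leftover $H=H_m$ has exactly $k\ell$ edges. We write $h=k\ell/n$ and $p=p_m=2h/(n-1)$. The special graphs have at most $kDn\le\hat p_0n^2/8$ edges in total, so for large $n$,
\begin{equation}\label{eq:dens}
p_s\ge p\ge\mu\nu\quad\text{for all }s,\qquad\text{and}\qquad p_s\ge\hat p_0/2\quad\text{for }s\le k\,.
\end{equation}
For $s\le k$, let $W_s=\{\phi_s(x):x>T\}$; these $k$ vertices are free for the omitted leaves of $G_s$. Let $w_s(v)$ be the number of omitted leaves of $G_s$ whose neighbour is embedded to $v$, so that $w_s(v)\le\Delta$ and $w_s(V)=\ell$. Let $L_v$ be the set of all these leaves over $s\le k$, and let $w(v)=|L_v|$. Then $w(V)=e(H)$.

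\smallskip
\noindent\textbf{Phase 2.} Orient $H$ so that $|N^+(v)|=w(v)$ for every $v$, using Lemma~\ref{lem:orient} below.

\smallskip
Let $F_v$ be the bipartite graph with parts $N^+(v)$ and $L_v$ in which $u$ is joined to a leaf $x$ of $G_s$ whenever $u\in W_s$. This edge $ux$ becomes \emph{blocked} once some leaf of $G_s$ is placed on $u$.

\smallskip
\noindent\textbf{Phase 3.} Go through $V$ in a fixed order. In round $v$, choose a uniformly random perfect matching among the unblocked edges of $F_v$, and place each leaf in $L_v$ on its partner.

\smallskip
If all three phases can be completed, the result is a packing. Indeed, the omitted leaves of $G_s$ occupy distinct vertices of $W_s$, and each edge of $H$ is used once, in the round of its tail.

\section{Constants}\label{sec:const}

Let $K\ge1$ be the constant of Lemma~\ref{lem:match} below for $\rho_0=\mu$, and define $\nu$ by
\begin{equation}\label{eq:nu}
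\sqrt\nu=\min\Big\{\frac{\mu\hat p_0}{40},\frac1{6K}\Big\}\,.
\end{equation}
We then take $\xi$ sufficiently small, set $c=\xi^3$, and take $n$ sufficiently large. In particular $1\le\Delta\le\xi^3n$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $D,\mu,\hat p_0,\nu$, but never on $\xi$ or $n$. For example, $k,h=\Omega(n)$.

An event holds \emph{with high probability} (whp) if it fails with probability at most $n^{-\Omega(1/\xi)}$. As $\xi$ is small, the intersection of $n^{O(1)}$ such events again holds whp, and in particular with probability at least $1-n^{-4}$. We take these union bounds without comment. Lemma~\ref{lem:freedman}, with $R=O(\Delta)$, $\sigma^2=Rn$ and $\lambda=\xi n$, gives the following.

\begin{corollary}\label{cor:conc}
Suppose that always $Y_i\le O(\Delta)$ for all $i$ and $\sum_i\Exp_iY_i^2=O(\Delta n)$. Then whp $\sum_iY_i\le\sum_i\Exp_iY_i+\xi n$. If also $|Y_i|=O(\Delta)$, then whp $\sum_iY_i=\sum_i\Exp_iY_i\pm\xi n$.
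\end{corollary}

All these hypotheses are satisfied when $0\le Y_i\le\Delta$ and $\sum_i\Exp_iY_i=O(n)$. Whenever a process may halt early, we set $Y_i=0$ for the steps that are not performed.

\section{Main lemmas}\label{sec:lemmas}

The first lemma is used both for completing spanning embeddings and in Phase~3. It does not involve the constants chosen above.

\begin{lemma}[matching lemma]\label{lem:match}
For every $\rho_0>0$ there is $K$ such that the following holds whenever $\rho_0\le\rho\le1$ and $1/b\le\eps\le1/K$. Let $F$ be a bipartite graph with parts $A,A'$ of size $b$ such that
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} every vertex has degree $(\rho\pm\eps)b$, and
\item\label{M2} each $x\in A$ has $(\rho^2\pm\eps)b$ common neighbours with all but at most $\eps b$ vertices of $A$.
\end{enumerate}
Then $F$ has a perfect matching. Any $j\le3$ disjoint edges of $F$ all lie in a uniformly random perfect matching with probability $(1\pm K\eps)(\rho b)^{-j}$.
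\end{lemma}

The second lemma contains all that we need to know about embedding one graph.

\begin{lemma}[embedding lemma]\label{lem:embed}
Let $\xi\le\alpha\le\sqrt\xi$, let $\Gamma$ be an $(\alpha,4D)$-quasirandom graph on $V$ with density $q\ge\mu\nu$, and let $G$ be prepared. There is a random embedding $\phi$ of $G$ into $\Gamma$ with the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E1} For every $X\subseteq[n]$ with $|X|\le3$ and every embedding $\pi$ of $G[X]$ into $\Gamma$,
\[\Prob[\phi\text{ extends }\pi]=\big(1\pm O(\alpha)\big)\,n^{-|X|}q^{-e(G[X])}\,.\]
\item\label{E2} In every outcome, each $v\in V$ has $(1\pm O(\alpha))qk$ neighbours in $\{\phi(x):x>T\}$.
\end{enumerate}
\end{lemma}

The last two lemmas describe the outcomes of Phases~1 and~2.

\begin{lemma}[almost perfect packing lemma]\label{lem:appl}
With high probability Phase~1 is completed, and for all $v\in V$ and $s\le k$:
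\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $H$ is $(O(\xi),4D)$-quasirandom;
\item\label{P2} $|N_H(v)\cap W_s|=2\mu h\pm O(\xi n)$;
\item\label{P3} $w_s(N_H(v))\le5\nu h/\hat p_0$;
\item\label{P4} $\sum_{i\le k}w_i(v)\ONE[S\subseteq W_i]=\mu^{|S|}h\pm O(\xi n)$ for each $S\subseteq V\setminus\{v\}$ with $|S|\le2$.
\end{enumerate}
\end{lemma}

Taking $S=\emptyset$ in~\ref{P4} gives $w(v)=h\pm O(\xi n)$.

\begin{lemma}[orientation lemma]\label{lem:orient}
If~\ref{P1}--\ref{P4} hold, then $H$ has an orientation in which $|N^+(v)|=w(v)$ and $|N^+(v)\cap W_s|=\mu h\pm O(\sqrt\xi\,n)$ for all $v\in V$ and $s\le k$.
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome of Phase~1 satisfying~\ref{P1}--\ref{P4}, and an orientation as in Lemma~\ref{lem:orient}. We must show that Phase~3 can be completed.

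Both parts of $F_v$ have size $w(v)=h\pm O(\xi n)$. By~\ref{P4} and Lemma~\ref{lem:orient}, all degrees in $F_v$ are $\mu h\pm O(\sqrt\xi\,n)$. By~\ref{P4}, any two distinct vertices of $N^+(v)$ have $\mu^2h\pm O(\xi n)$ common neighbours in $F_v$.

Let us halt just before round $v$ if some vertex of $F_v$ lies in more than $\sqrt\nu\,h$ blocked edges of $F_v$. If we do not halt, the unblocked edges satisfy~\ref{M1} and~\ref{M2} with $A=N^+(v)$, $\rho=\mu$ and $\eps=3\sqrt\nu\le1/(2K)$. So round $v$ can be performed, and it selects any given edge with conditional probability at most $2/(\mu h)$.

It follows that round $v'$ places a leaf of $G_s$ on $u$ with conditional probability at most $2w_s(v')/(\mu h)$, and never does so unless $v'\in N_H(u)$. By~\ref{P3} and~\eqref{eq:nu}, the sum of these conditional probabilities over all rounds is at most
\begin{equation}\label{eq:hazard}
\frac{2w_s(N_H(u))}{\mu h}\le\frac{10\nu}{\mu\hat p_0}\le\frac{\sqrt\nu}4\,.
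\end{equation}

Now fix $v$ and a vertex $z$ of $F_v$. For each round $v'$ before $v$, let $Y_{v'}$ count the edges of $F_v$ at $z$ that become blocked in round $v'$. If $z$ is a leaf of $G_s$, then $Y_{v'}\le w_s(v')\le\Delta$. If $z\in N^+(v)$, then round $v'$ places at most one leaf on $z$, say from $G_s$, and $Y_{v'}\le w_s(v)\le\Delta$. There are at most $2h$ edges at $z$, so~\eqref{eq:hazard} gives $\sum_{v'}\Exp_{v'}Y_{v'}\le\sqrt\nu\,h/2$. By Corollary~\ref{cor:conc}, whp $\sum_{v'}Y_{v'}\le\sqrt\nu\,h/2+\xi n\le\sqrt\nu\,h$ for all $v$ and $z$. In that case we never halt.
\end{proof}

\section{Proof of the orientation lemma}\label{sec:orient}

As in~\cite{ABCT}, we repair a random orientation by reversing paths of length two. The paths can be chosen greedily.

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
Orient the edges of $H$ independently and uniformly. By~\ref{P1}, \ref{P2} and Corollary~\ref{cor:conc}, there is an outcome in which, for all $s\le k$ and all distinct $u,v$, we have
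\[|N^+(v)|=h\pm O(\xi n)=w(v)\pm O(\xi n),\qquad |N^+(v)\cap W_s|=\mu h\pm O(\xi n),\]
and there are at least $p^2n/5$ directed paths $u\to z\to v$.

Recall that $w(V)=e(H)$. So unless all out-degrees are correct, there are $u$ and $v$ with $|N^+(u)|>w(u)$ and $|N^+(v)|<w(v)$. We reverse a path $u\to z\to v$ whose middle vertex $z$ has served as a middle vertex fewer than $\sqrt\xi\,n$ times, and repeat. Each reversal moves the out-degrees of $u$ and $v$ one closer to their targets and changes no other out-degree.

Thus each vertex is an end of $O(\xi n)$ reversed paths, and there are $O(\xi n^2)$ reversals altogether. At any moment, therefore, only $O(\sqrt\xi\,n)$ vertices are forbidden as middle vertices, and only $O(\sqrt\xi\,n)$ edges at any vertex have been reversed. So one of the original $p^2n/5$ paths from $u$ to $v$ is always available. At the end all out-degrees are correct, and each $|N^+(v)\cap W_s|$ has changed by $O(\sqrt\xi\,n)$.
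\end{proof}

\section{Proof of the matching lemma}\label{sec:match}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
In this proof the implicit constants depend only on $\rho_0$. For any bijection $\sigma\colon A\to A'$, let $F_\sigma$ be the digraph on $A$, with loops allowed, in which $x\to y$ whenever $x\sigma(y)\in E(F)$. We begin by counting walks in $F_\sigma$.

Let $P$ be the adjacency matrix of $F_\sigma$ divided by $\rho b$. Write $P=J+E$, where all entries of $J$ equal $1/b$. The entries of $E$ are $O(1/b)$. By~\ref{M1}, the entries of $JE$ and $EJ$ are $O(\eps/b)$. By~\ref{M1} and~\ref{M2}, in each row of $EE^{\mathsf T}$ at most $\eps b$ entries are $O(1/b)$ and the others are $O(\eps/b)$. The operator norm of a symmetric matrix is at most its largest absolute row sum, so $\|E\|^2=\|EE^{\mathsf T}\|=O(\eps)$.

Now expand $P^4=(J+E)^4$. One term is $J^4=J$. The rows and columns of $E$ have length $O(b^{-1/2})$, so the entries of $E^4=E\cdot E^2\cdot E$ are $O(\|E\|^2/b)=O(\eps/b)$. Every other term contains $JE$ or $EJ$, and so also has entries $O(\eps/b)$. Hence all entries of $P^4$, and then of $P^5$, are $(1\pm O(\eps))/b$. Between two given vertices, only $O(b^{i-2})=O(\eps b^{i-1})$ walks of length $i$ visit an inner vertex twice or use an end as an inner vertex. We conclude that in $F_\sigma$
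\begin{enumerate}[label=(\roman*)]
\item\label{cyc:v} each vertex lies in $(1\pm O(\eps))\rho^5b^4$ directed $5$-cycles, and
\item\label{cyc:a} each arc other than a loop lies in $(1\pm O(\eps))\rho^4b^3$ directed $5$-cycles.
\end{enumerate}

To \emph{switch} $\sigma$ along a directed $5$-cycle, replace $\sigma(x)$ by $\sigma(y)$ for each arc $x\to y$ of the cycle. The five new pairs are edges of $F$. So by~\ref{cyc:v}, a bijection using the largest possible number of edges of $F$ is a perfect matching.

Fix an edge $xu$ of $F$ with $x\in A$. Let $\mathcal M_1$ be the set of perfect matchings that contain it, and $\mathcal M_0$ the set of those that do not. Two perfect matchings are related by a switch exactly when their symmetric difference is a $10$-cycle. The switches from $\sigma\in\mathcal M_1$ into $\mathcal M_0$ correspond to the $5$-cycles of $F_\sigma$ through $x$. The switches from $\sigma\in\mathcal M_0$ into $\mathcal M_1$ correspond to the $5$-cycles through the arc $x\to\sigma^{-1}(u)$. Double counting with~\ref{cyc:v} and~\ref{cyc:a} gives $|\mathcal M_1|=(1\pm O(\eps))|\mathcal M_0|/(\rho b)$, which proves the case $j=1$.

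Conditional on containing $xu$, the rest of the matching is uniform in $F-\{x,u\}$. This graph satisfies~\ref{M1} and~\ref{M2} with $O(\eps)$ in place of $\eps$, so the cases $j=2,3$ follow.
\end{proof}

\section{Proof of the embedding lemma}\label{sec:embed}

For $x\in[n]$ let $N^-(x)=N_G(x)\cap[x-1]\subseteq[T]$ and $d_x=|N^-(x)|$. We embed $1,\dots,T$ one at a time, and then the last $k$ vertices simultaneously. The candidates for $x$, and the vertices still unused when its turn comes, are
\[C_x=N_\Gamma\big(\{\phi(y):y\in N^-(x)\}\big)\qquad\text{and}\qquad U_x=V\setminus\{\phi(y):y<x,\ y\le T\}\,.\]
Put $n_x=|U_x|=\max\{n-x+1,k\}$. For a large constant $B$ let $\beta_t=B\alpha(1+B/n)^t$, so that
\begin{equation}\label{eq:beta}
\alpha+\frac1n\sum_{x=0}^{t-1}\beta_x=\frac{\beta_t}B\,.
\end{equation}
Until we fix $B$, implicit constants do not depend on it. Since $\xi$ is chosen afterwards, we may assume that $\beta_n\le1/2$.

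At each time $t=1,\dots,T+1$ we check the \emph{diet condition}
\begin{equation}\label{eq:diet}
|N_\Gamma(S)\cap U_t|=(1\pm\beta_t)q^{|S|}n_t\qquad\text{for all $S\subseteq V$ with $|S|\le4D$},
\end{equation}
and halt if it fails. If it holds and $t\le T$, we perform \emph{step $t$}: choose $\phi(t)$ uniformly from $C_t\cap U_t$. Time $t$ is \emph{reached} if all steps before $t$ are performed.

\subsection{The process does not halt}

We first show that each unused vertex is a candidate about as often as expected. This is a form of the cover condition of~\cite{ABHP}.

\begin{claim}\label{cl:cover}
Let $v\in V$ and $t\le T+1$, and let $I\subseteq[n]$ be such that $N^-(x)\subseteq[t-1]$ for all $x\in I$. With high probability, if time $t$ is reached and $v\in U_t$, then
\[\sum_{x\in I}\frac{\ONE[v\in C_x]}{q^{d_x}n_x}=\sum_{x\in I}\frac1{n_x}\pm O\Big(\xi+\frac1n\sum_{x\in I}\beta_x\Big)\,.\]
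\end{claim}
\begin{proof}
We must compare $M_{t-1}/n$ with $M_0/n$, where
\[M_y=\sum_{x\in I}\frac n{n_x}\prod_{z\in N^-(x)\cap[y]}\frac{\ONE[\phi(z)\in N_\Gamma(v)]}q\,.\]
Let $Y_y=M_y-M_{y-1}$ if step $y$ is performed and $v\in U_y$, and $Y_y=0$ otherwise. Let $e_y\le\deg_G(y)$ count the $x\in I$ with $y\in N^-(x)$. In the first case, $Y_y$ is $\ONE[\phi(y)\in N_\Gamma(v)]/q-1$ times a factor of size $O(e_y)$ which is known before step $y$. As $v$ is unused, it is not the image of a vertex of $N^-(y)$. So~\eqref{eq:diet}, applied to these images with and without $v$, shows that $\phi(y)\in N_\Gamma(v)$ has conditional probability $(1\pm O(\beta_y))q$. Therefore
\[\sum_y|\Exp_yY_y|=O\Big(\sum_{x\in I}\sum_{y\in N^-(x)}\beta_y\Big)=O\Big(\sum_{x\in I}\beta_x\Big)\,.\]
Also $|Y_y|=O(\deg_G(y))$ and $\sum_y\deg_G(y)^2=O(\Delta n)$, so Corollary~\ref{cor:conc} gives the claim.
\end{proof}

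For performed steps $y$ and reached times $t$, define
\[\lambda_y(v)=\frac{\ONE[v\in C_y]}{|C_y\cap U_y|}\qquad\text{and}\qquad Q_t(v)=\prod_{y<t}\big(1-\lambda_y(v)\big)\,.\]
If $v\in U_y$, then $\lambda_y(v)$ is the conditional probability that step $y$ uses $v$. By~\eqref{eq:diet},
\[\lambda_y(v)=\frac{\ONE[v\in C_y]}{q^{d_y}n_y}\pm O(\beta_y/n)=O(1/n)\,,\]
and so $Q_t(v)=\Omega(1)$. Apply Claim~\ref{cl:cover} with $I=[t-1]$, together with~\eqref{eq:beta} and the identity $\prod_{y<t}(1-1/n_y)=n_t/n$. Taking logarithms, we see that whp
\begin{equation}\label{eq:Q}
Q_t(v)=\big(1\pm O(\beta_t/B)\big)\frac{n_t}n\qquad\text{for every reached $t$ and every $v\in U_t$.}
\end{equation}

For a fixed set $S$ with $|S|\le4D$, the sum $\sum_{v\in N_\Gamma(S)\cap U_t}1/Q_t(v)$ is a martingale in $t$, starting at $|N_\Gamma(S)|$. Its increments are $O(1)$, because each step removes at most one term and changes each other term by $O(1/n)$. By Corollary~\ref{cor:conc}, whp it stays within $\xi n$ of $|N_\Gamma(S)|=(1\pm\alpha)q^{|S|}n$. Together with~\eqref{eq:Q}, this shows that whp, at every reached time $t$,
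\[|N_\Gamma(S)\cap U_t|=\big(1\pm O(\beta_t/B)\big)q^{|S|}n_t\,.\]
We now fix $B\ge1$ larger than the implicit constant here. Then whp the process never halts. From now on $\beta_t=O(\alpha)$ for all $t\le n$.

\subsection{Completing the embedding}

Let $d$ be the degree of the last $k$ vertices. Let $F$ be the bipartite graph with parts $\{T+1,\dots,n\}$ and $U_{T+1}$ in which $x$ is joined to $C_x\cap U_{T+1}$. Call a run \emph{good} if it does not halt, \eqref{eq:Q} holds, and each $v\in U_{T+1}$ has degree $(1\pm O(\alpha))q^dk$ in $F$. By the above, and by Claim~\ref{cl:cover} with $I=\{T+1,\dots,n\}$, whp the run is good.

On a good run, \eqref{eq:diet} shows that each $x>T$ has degree $(1\pm O(\alpha))q^dk$ in $F$. It also shows that $x,x'>T$ have $(1\pm O(\alpha))q^{2d}k$ common neighbours in $F$, unless they have a common neighbour in $G$. For each $x$ this excludes at most $2D\Delta\le\xi k$ vertices $x'$. So Lemma~\ref{lem:match} applies with $\rho=q^d$ and $\eps=O(\alpha)$, and we complete $\phi$ by a uniformly random perfect matching of $F$.

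The embedding promised by Lemma~\ref{lem:embed} is $\phi$ conditioned on the run being good. Property~\ref{E2} is an instance of~\eqref{eq:diet} at time $T+1$.

\subsection{The probability of extending $\pi$}

Fix $X$ and $\pi$ as in~\ref{E1}. We work with the unconditioned process. Call a step $y\le T$ \emph{compliant} if
\begin{itemize}
\item $y\in X$ and $\phi(y)=\pi(y)$, or
\item $y\notin X$, and $\phi(y)$ lies outside $\pi(X)$ and is adjacent to $\pi(x)$ whenever $x\in X$ and $y\in N^-(x)$.
\end{itemize}
If all steps before $x\in X$ are compliant, then $\pi(x)\in C_x\cap U_x$. On a good run, $\phi$ extends $\pi$ if and only if all steps are compliant and the final matching contains the edges $x\pi(x)$ for $x\in X$ with $x>T$.

Suppose that step $y$ is performed and all earlier steps were compliant. Let $r_y$ be the conditional probability that step $y$ is compliant, and let $j_y$ count the $x\in X$ with $y\in N^-(x)$. The vertices $\pi(x)$ with $x>y$ are still unused. So~\eqref{eq:diet}, applied to sets of size at most $D+3\le4D$, gives
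\begin{equation}\label{eq:r}
r_y=\begin{cases}
(1\pm O(\alpha))\,q^{-d_y}/n_y&\text{if }y\in X,\\
(1\pm O(\alpha))\,q^{j_y}&\text{if }y\notin X\text{ and }j_y>0,\\
1-\sum_{x\in X,\,x>y}\lambda_y(\pi(x))&\text{otherwise.}
\end{cases}
\end{equation}
The first case occurs at most three times, and the second at most $6D$ times.

Consider a good run in which all steps are compliant. Since $\lambda_y=O(1/n)$, the product of the $r_y$ in the third case is $(1\pm O(1/n))\prod_{x\in X}Q_{\min\{x,T+1\}}(\pi(x))$. By~\eqref{eq:Q}, this is $(1\pm O(\alpha))\prod_{x\in X}n_x/n$. By Lemma~\ref{lem:match}, the final matching contains the required edges with conditional probability $r_*=(1\pm O(\alpha))\prod_{x\in X,\,x>T}q^{-d_x}/n_x$. Multiplying everything, we obtain
\begin{equation}\label{eq:prod}
r_*\prod_{y\le T}r_y=\big(1\pm O(\alpha)\big)\prod_{x\in X}\Big(\frac{q^{-d_x}}{n_x}\cdot q^{|N^-(x)\setminus X|}\cdot\frac{n_x}n\Big)=\big(1\pm O(\alpha)\big)n^{-|X|}q^{-e(G[X])}\,.
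\end{equation}

Let $Z=\prod_yr_y^{-1}$, taken over the performed steps, if all of them are compliant, and let $Z=0$ otherwise. Each step multiplies $Z$ by a factor of conditional mean $1$, so $\Exp Z=1$. By~\eqref{eq:r} we always have $Z=O(n^3)$. The run is good with probability at least $1-n^{-4}$, so $\Exp\big[Z\,\ONE[\text{good}]\big]=1-O(1/n)$. Hence, by~\eqref{eq:prod},
\[\Prob[\text{good, and $\phi$ extends $\pi$}]=\Exp\Big[Z\,\ONE[\text{good}]\cdot r_*\prod_{y\le T}r_y\Big]=\big(1\pm O(\alpha)\big)n^{-|X|}q^{-e(G[X])}\,.\]
Dividing by $\Prob[\text{good}]$ gives~\ref{E1} and completes the proof of Lemma~\ref{lem:embed}.\qed

\section{Proof of the almost perfect packing lemma}\label{sec:appl}

Let $\alpha_s=B'\xi(1+B'/n)^s$ for a large constant $B'$. Until we fix $B'$, implicit constants do not depend on it. As $m\le3n$ and $\xi$ is small, we have $\xi\le\alpha_s\le\sqrt\xi$ for $s\le m$. As in~\eqref{eq:beta},
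\begin{equation}\label{eq:alpha}
\xi+\frac1n\sum_{s=0}^{t-1}\alpha_s=\frac{\alpha_t}{B'}\,.
\end{equation}
We halt Phase~1 as soon as some $H_s$ fails to be $(\alpha_s,4D)$-quasirandom. Otherwise, by~\eqref{eq:dens}, we can obtain $\phi_{s+1}$ from Lemma~\ref{lem:embed} with $\alpha=\alpha_s$.

Condition on the history before $\phi_s$ is chosen, and note that $1-p_s/p_{s-1}=e(G_s')/e(H_{s-1})=O(1/n)$. Summing~\ref{E1} over the $2e(G_s')$ ordered edges of $G_s'$ shows that each edge $uv$ of $H_{s-1}$ satisfies
\begin{equation}\label{eq:one}
\Prob[\phi_s\text{ uses }uv]=1-p_s/p_{s-1}\pm O(\alpha_{s-1}/n)=O(1/n)\,.
\end{equation}
By Lemma~\ref{lem:degen}, $G'_s$ has $O(\Delta n)$ paths of length two. Summing~\ref{E1} over these shows that distinct edges $uv,uv'$ satisfy
\begin{equation}\label{eq:two}
\Prob[\phi_s\text{ uses }uv\text{ and }uv']=O(\Delta/n^2)\,.
\end{equation}
The next claim, which uses only these two estimates, yields~\ref{P1}, \ref{P2} and~\ref{P3}.

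\begin{claim}\label{cl:track}
Let $0\le r\le t\le m$, and let $S\subseteq V$ with $|S|\le4D$. Let $f\colon V\to[0,\Delta]$ be determined by $\phi_1,\dots,\phi_r$ and satisfy $f(V)\le n$. Put $X_s=p_s^{-|S|}f(N_{H_s}(S))$. With high probability, if $H_t$ is constructed, then $X_t\le X_r+O(\alpha_tn/B')$. If $f\le1$, the same holds with $X_t=X_r\pm O(\alpha_tn/B')$.
\end{claim}
\begin{proof}
For $r<s\le t$ let $Y_s=X_s-X_{s-1}$. A vertex $v\in N_{H_{s-1}}(S)$ stays in $N_{H_s}(S)$ unless $\phi_s$ uses one of the $|S|$ edges from $v$ to $S$. By~\eqref{eq:one}, \eqref{eq:two} and the Bonferroni inequalities, it stays with conditional probability $(p_s/p_{s-1})^{|S|}\pm O(\alpha_{s-1}/n)$. Thus $|\Exp_sY_s|=O(\alpha_{s-1})$.

Replacing $p_{s-1}$ by $p_s$ changes $X_{s-1}$ by $O(1)$, and deleting edges can only decrease it. So
\[Y_s\le O(1)\qquad\text{and}\qquad|Y_s|=O\Big(1+\sum_{u\in S}\Lambda_u\Big),\qquad\text{where}\quad\Lambda_u=\sum_vf(v)\,\ONE[\phi_s\text{ uses }uv]\,.\]
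By~\eqref{eq:one} and~\eqref{eq:two},
\[\Exp_s\Lambda_u^2=O\Big(\frac1n\sum_vf(v)^2+\frac\Delta{n^2}f(V)^2\Big)=O(\Delta)\,,\]
so $\sum_s\Exp_sY_s^2=O(\Delta n)$. The first part of Corollary~\ref{cor:conc}, with~\eqref{eq:alpha}, gives the upper bound. If $f\le1$, then $\Lambda_u\le\Delta$, and the second part applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:appl}]
Apply Claim~\ref{cl:track} with $r=0$ and $f=1$. It shows that whp every $H_t$ that is constructed is $(O(\alpha_t/B'),4D)$-quasirandom. We fix $B'\ge1$ larger than this implicit constant. Then whp Phase~1 never halts, and all $\alpha_s$ are $O(\xi)$. This proves~\ref{P1}.

For~\ref{P2}, apply the claim with $r=s$, $t=m$, $S=\{v\}$ and $f$ the indicator function of $W_s$. The embedding $\phi_s$ uses no edge meeting $W_s$, so~\ref{E2} gives $X_s=k\pm O(\xi n)$. Hence whp
\[|N_H(v)\cap W_s|=pk\pm O(\xi n)=2\mu h\pm O(\xi n)\,.\]

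For~\ref{P3}, take $f=w_s$ instead. By~\eqref{eq:dens} we have $X_s\le\ell/p_s\le2\ell/\hat p_0$. Hence whp
\[w_s(N_H(v))\le2p\ell/\hat p_0+O(\xi n)\le5\nu h/\hat p_0\,.\]

For~\ref{P4}, let $Y_i=w_i(v)\ONE[S\subseteq W_i]\in[0,\Delta]$ for $i\le k$. Let $x$ be the neighbour of an omitted leaf of $G_i$. Summing~\ref{E1} over the possible preimages of $S$ among the isolated vertices $T+1,\dots,n$, we see that $\phi_i(x)=v$ and $S\subseteq W_i$ hold together with conditional probability $(1\pm O(\xi))\mu^{|S|}/n$. There are $\ell$ omitted leaves in each of the $k$ special graphs. So if Phase~1 does not halt, then $\sum_i\Exp_iY_i=(1\pm O(\xi))\mu^{|S|}h$, and in any case this sum is $O(n)$. Corollary~\ref{cor:conc} now gives~\ref{P4}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The proofs of Lemma~\ref{lem:embed} and of~\ref{P1} make no use of the leaves. They need only a positive constant lower bound on the densities $p_s$, for which we happened to take $\mu\nu$. So the same argument also reproves the theorem of~\cite{ABHP}: for fixed $D$ and $\gamma>0$, a small enough $c$ and large $n$, any $D$-degenerate graphs with at most $n$ vertices, maximum degree at most $cn/\log n$ and at most $(1-\gamma)\binom n2$ edges in total pack into $K_n$.

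\end{document}
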